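\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rkp}{\mathsf{rk}_p}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\ad}{ad}
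\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{Cor}{Corollary}

\begin{document}

\title{An elementary approach to finite group schemes of $p$-rank $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $p\ge 3$, Chang and Farnsteiner described the finite group schemes of $p$-rank $1$ without non-trivial linearly reductive normal subgroups. We give a short proof of their theorem and of the underlying classification of restricted Lie algebras. It uses only textbook facts on tori and group schemes, together with dimension counts. Support varieties, representation type and the generic theory of tori are not needed, and characteristic $3$ requires no separate theory.
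\end{abstract}

\maketitle

\section*{Introduction}
Let $(\fg,[p])$ be a restricted Lie algebra over an algebraically closed field $k$ of characteristic $p\ge 3$, with center $C(\fg)$ and nullcone
\[ V(\fg):=\{x\in\fg \ ; \ x^{[p]}=0\}.\]
An abelian subalgebra contained in $V(\fg)$ is called \textit{elementary abelian}, cf.\ \cite{CFP}, and the largest dimension of such a subalgebra is the \textit{$p$-rank} $\rkp(\fg)$. Thus $\rkp(\fg)\le 1$ says that commuting elements of $V(\fg)$ are linearly dependent. Chang and Farnsteiner \cite{CF} studied this condition and its counterpart for finite group schemes. The purpose of this article is to give simpler proofs of their two main theorems.

We write $\fb$ for a Borel subalgebra of $\fsl(2)$ and $\fb^{-1}=kt\oplus kx\oplus ky$ for the restricted Lie algebra with
\[ [t,x]=x, \quad [t,y]=-y, \quad [x,y]=0 \ \ ; \ \ t^{[p]}=t, \quad x^{[p]}=y^{[p]}=0.\]

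\begin{ThmA}
Let $\fg$ be a restricted Lie algebra with a self-centralizing torus, and assume that $p\ge 5$ or $C(\fg)=(0)$. Then $\rkp(\fg)=1$ if and only if
\[ \fg/C(\fg)\cong \fsl(2),\ \fb,\ \fb^{-1},\]
where in the third case $[\fg,\fg]$ is required to be non-abelian.
\end{ThmA}

The last requirement implies $C(\fg)\ne(0)$, which is the condition given in \cite[Theorem A]{CF}. (All references to \cite{CF} are to the arXiv version.) That weaker condition is necessary, as shown in \cite[(4.2.4)]{CF}, but not sufficient: the direct product of $\fb^{-1}$ and a non-zero torus has $p$-rank $2$. We therefore prove the equivalence in the form above. Our argument also extends the Corollary in the introduction of \cite{CF} from $p\ge5$ to $p\ge 3$:

\begin{Cor}
If some torus of $\fg$ has at least three roots, then $\rkp(\fg)\ge 2$.
\end{Cor}

For a finite group scheme $\cG$, let $\cG_{\rm lr}$ be the largest linearly reductive normal subgroup. The remaining notation of the next result is recalled in Section \ref{S:G}.

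\begin{ThmB}
Let $p\ge 3$. A finite group scheme $\cG$ with $\rkp(\cG)=1$ and $\cG_{\rm lr}=e_k$ has one of the following forms:
\begin{enumerate}
\item[(a)] $\cG$ is reduced, and $\cG(k)$ is a group of $p$-rank $1$ with $O_{p'}(\cG(k))=\{1\}$.
\item[(b)] $\cG\cong\PP(\SL(2)_1\tilde{\cG})$ for a binary polyhedral group scheme $\tilde{\cG}\subseteq\SL(2)$.
\item[(c)] $\cG=\cU\rtimes\cG_{\rm red}$ for a V-uniserial group $\cU$ of height $\ge 2$.
\item[(d)] $\cG\cong((\cW_n)_1\rtimes\GG_{m(r)})\rtimes\cG_{\rm red}$ for some $n\ge1$ and $r\ge 0$.
\end{enumerate}
In cases {\rm (c)} and {\rm (d)}, the group $\cG(k)$ is cyclic of order prime to $p$.
\end{ThmB}

This is \cite[Theorem B]{CF}, with ``abelian'' sharpened to ``cyclic'' in case (d).

The original proof, which is the only one we know of, draws on several theories. For Lie algebras it uses varieties of tori \cite{Fa04}, the classification of algebras with a one-dimensional nullcone \cite{Fa95}, projective $\fsl(2)$-modules and, for $p=3$, a long analysis involving central extensions. The passage to group schemes uses $p$-points and support varieties \cite{FP,SFB}, as well as the classifications of group schemes of finite \cite{FV} and of domestic representation type.

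We use none of these. Three observations take their place. First, if $\rkp(\fg)\le1$, a torus that commutes with a non-zero element of $V(\fg)$ has at most one root. Applied to the kernel of a root, this puts all roots on one line, in every odd characteristic. Second, a dimension count on a Schubert variety leaves at most two roots on that line. Third, when $\Lie(\cG)$ is solvable, a maximal infinitesimal unipotent normal subgroup $\cU$ has a group algebra with one generator and is its own centralizer in $\cG^0$. This gives an embedding of $\cG/\cU$ into $\GG_m$. Ideas taken from \cite{CF} and elsewhere are credited where they occur.

\emph{All Lie algebras are finite-dimensional over $k$, and subgroups are closed subgroup schemes.} Our general references are \cite{SF} for restricted Lie algebras and \cite{DG,Mi} for group schemes.

\section{Preliminaries}
\subsection{Tori and roots}
We recall some facts from \cite[Chap.~II]{SF}. The $p$-map is a homogeneous polynomial map of degree $p$, and it is determined by the bracket if $C(\fg)=(0)$. A torus is an abelian $p$-subalgebra with bijective $p$-map. Every $x\in\fg$ has a Jordan decomposition $x=x_s+x_n$ into commuting semisimple and $p$-nilpotent parts, with $x_s\in\sum_{i\ge1}kx^{[p]^i}$. An abelian $p$-subalgebra is the direct sum of the torus of its semisimple elements and the subalgebra of its $p$-nilpotent elements. The centralizer of a maximal torus is nilpotent.

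Any torus $\ft\subseteq\fg$ gives a decomposition
\[ \fg=C_\fg(\ft)\oplus\bigoplus_{\alpha\in R(\fg,\ft)}\fg_\alpha,\]
where $R(\fg,\ft)$ is the set of non-zero weights. We call these weights \textit{roots}, and the non-zero elements of the $\fg_\alpha$ \textit{root vectors}. Enlarging $\ft$ does not decrease the number of roots. The torus $\ft$ has a basis of elements satisfying $t^{[p]}=t$, and roots take values in $\FF_p$ on this basis. Hence $\ker\alpha$ is a subtorus, and proportional roots are proportional over $\FF_p$.

\begin{Lemma}\label{tori}
Let $\ft\subseteq\fg$ be a torus.
\begin{enumerate}
\item If $z\in V(\fg)$ commutes with $\ft$, then $R(C_\fg(z),\ft)=R(\fg,\ft)$.
\item If $\ft$ is maximal and $C_\fg(\ft)\ne\ft$, then $\ft$ commutes with a non-zero element of $V(\fg)$.
\item If $\ft$ is maximal and has at most one root, then $\fg$ has an abelian ideal $\fa$ such that $\fg/\fa$ is nilpotent.
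\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The nilpotent map $\ad z$ preserves each root space, and so has a non-zero kernel on it.

(2) Let $x\in C_\fg(\ft)\smallsetminus\ft$. By maximality $x_s\in\ft$, so $x_n\ne0$. Take the last non-zero term of the sequence $(x_n^{[p]^i})_{i\ge0}$.

(3) Take $\fa=(0)$ if there is no root, and $\fa=\fg_\alpha$ if $\alpha$ is the only root. In both cases $\fg/\fa\cong C_\fg(\ft)$.
\end{proof}

\subsection{Commuting root vectors}
Part (2) of the next lemma is the portion of \cite[(4.2.1)]{CF} that we need, with a direct proof. Root strings are used as in \cite[(4.2.3)]{CF}.

\begin{Lemma}\label{roots}
Let $\ft\subseteq\fg$ be a self-centralizing torus and put $R:=R(\fg,\ft)$.
\begin{enumerate}
\item Every root vector $x$ satisfies $x^{[p]},x_s\in\ft$ and $x_n\in V(\fg)\smallsetminus\{0\}$.
\item If $\rkp(\fg)\le1$, then commuting root vectors are proportional.
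\item Let $\rkp(\fg)\le1$, and let $\alpha\ne\beta$ be roots. If $\beta\in\FF_p\alpha$, then $-\alpha\in R$. Otherwise $\pm(\alpha-\beta)\in R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $x\in\fg_\alpha$. For $t\in\ft$ we have $[x^{[p]},t]=-\alpha(t)(\ad x)^{p-1}(x)=0$. Hence $x^{[p]}$, and therefore $x_s$, lies in $\ft$. The $p$-nilpotent element $x_n^{[p]}=x^{[p]}-x_s^{[p]}$ then lies in $\ft$ and so vanishes. Finally, $x_n\ne0$ because $x\notin\ft$.

(2) If the root vectors $x,y$ commute, so do $x_n,y_n\in V(\fg)$. These two elements are therefore proportional. Projecting along $\ft$ onto the sum of the root spaces, we see that $x$ and $y$ are proportional.

(3) By (2), the sum of two distinct roots is a root or zero. If $\beta=i\alpha$ with $2\le i\le p-1$, repeated addition of $\alpha$ shows that $i\alpha,\ldots,(p-1)\alpha$ are roots. If $\beta\notin\FF_p\alpha$, it shows that $\beta+\FF_p\alpha\subseteq R$. Thus $\beta-\alpha\in R$, and $\alpha-\beta\in R$ by symmetry.
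\end{proof}

\section{Lie algebras with at least two roots}
The following fact is also a consequence of Farnsteiner's structure theorem \cite[(4.3)]{Fa95}. We prove it by a short induction.

\begin{Proposition}\label{line}
If $\dim V(\fg)\le1$, then every torus of $\fg$ has at most one root.
\end{Proposition}

\begin{proof}
Let $\fg$ be a counterexample of least dimension, and let $\ft$ be a maximal torus with at least two roots. Note that $\rkp(\fg)\le1$.

Suppose that $C(\fg)\ne(0)$. Then there is a central $z\ne0$ with $z^{[p]}\in kz$. The cone $X:=\{x\in\fg \ ; \ x^{[p]}\in kz\}$ is the preimage of $V(\fg/kz)$, and $V(\fg)$ is cut out of $X$ by one homogeneous equation. Hence
\[ \dim V(\fg/kz)=\dim X-1\le\dim V(\fg)\le 1.\]
The image of $\ft$ in $\fg/kz$ still has at least two roots, contrary to minimality. So $C(\fg)=(0)$.

If $C_\fg(\ft)\ne\ft$, then Lemma \ref{tori}(1),(2) provides $z\ne0$ such that the proper $p$-subalgebra $C_\fg(z)$ is a counterexample. So $\ft$ is self-centralizing. By Lemma \ref{roots}(3), there are root vectors $x,y$ belonging to opposite roots $\gamma,-\gamma$. The $p$-subalgebra $\ft\oplus kx\oplus ky$ is a counterexample and hence equals $\fg$. Now $\ker\gamma$ is central, so $\dim_k\ft=1$, while $[x,y]\ne0$ by Lemma \ref{roots}(2). Thus $\fg\cong\fsl(2)$, whose nullcone has dimension $2$. This is a contradiction.
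\end{proof}

\begin{Corollary}\label{key}
Let $\rkp(\fg)\le1$. A torus that commutes with a non-zero element $z\in V(\fg)$ has at most one root.
\end{Corollary}

\begin{proof}
We have $V(C_\fg(z))=kz$. Apply Proposition \ref{line} to $C_\fg(z)$ and use Lemma \ref{tori}(1).
\end{proof}

For tori of maximal dimension, this principle underlies \cite[(3.1)]{CF}. The gain comes from applying it to the smaller tori $\ker\alpha$ as well.

\begin{Proposition}\label{two}
Suppose that $\rkp(\fg)\le1$ and that some torus of $\fg$ has at least two roots. Then every maximal torus $\ft$ is self-centralizing and has at least two roots. For each $\alpha\in R(\fg,\ft)$, we have
\[ -\alpha\in R(\fg,\ft)\subseteq\FF_p\alpha \quad\text{and}\quad C(\fg)=\ker\alpha.\]
In particular, $C(\fg)$ is a torus of codimension $1$ in every maximal torus.
\end{Proposition}

\begin{proof}
First let $\ft$ be a maximal torus with at least two roots. It is self-centralizing by Lemma \ref{tori}(2) and Corollary \ref{key}. Let $x$ be a root vector for $\alpha$. The torus $\ker\alpha$ commutes with $x$, hence with $x_n\in V(\fg)\smallsetminus\{0\}$, so it has at most one root. If there were a root $\beta\notin\FF_p\alpha$ of $\ft$, the roots $\pm(\alpha-\beta)$ given by Lemma \ref{roots}(3) would restrict to two distinct roots of $\ker\alpha$. Hence $R(\fg,\ft)\subseteq\FF_p\alpha$. This gives $C(\fg)=\ker\alpha$, and Lemma \ref{roots}(3) shows that $-\alpha$ is a root.

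It remains to exclude a maximal torus with at most one root. Given one, let $\fa$ be the abelian ideal of Lemma \ref{tori}(3). Each root space $\fg_\alpha=[\ft,\fg_\alpha]$ of $\ft$ lies in all terms of the descending central series of $\fg$, and hence in $\fa$. So all root vectors of $\ft$ commute, contrary to Lemma \ref{roots}(2).
\end{proof}

\section{Lie algebras of $p$-rank $1$}
The determinant argument in part (1) below is a form of \cite[(1.1.1)]{CF}, which is modelled there on an argument of Ringel. Finding commuting pairs by intersecting a subvariety of a Grassmannian with a linear space, as in part (3), is a familiar device, cf.\ \cite{BGH}.

\begin{Lemma}\label{count}
Suppose that $\rkp(\fg)\le1$, and that $p\ge5$ or $C(\fg)=(0)$. Let $\ft$ be a maximal torus with at least two roots. Then the following statements hold:
\begin{enumerate}
\item All root spaces of $\ft$ are one-dimensional.
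\item Any two commuting elements of $\fg$ are linearly dependent modulo $C(\fg)$.
\item The torus $\ft$ has exactly two roots.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use Proposition \ref{two} and Lemma \ref{roots}(2) throughout. Put $R:=R(\fg,\ft)$ and $\fg':=\fg/C(\fg)$.

(1) If $C(\fg)=(0)$, then $\dim_k\ft=1$, and bracketing with a root vector for $-\alpha$ embeds $\fg_\alpha$ into $\ft$.

Now let $p\ge5$. Choose $\alpha\in R$ with $d:=\dim_k\fg_\alpha$ maximal, and suppose that $d\ge2$. Then $[\fg_\alpha,\fg_\alpha]\ne(0)$, so $2\alpha\in R$. Bracketing with a root vector for $2\alpha$ embeds $\fg_\alpha$ into $\fg_{3\alpha}$, whence $\dim_k\fg_{3\alpha}=d$. For every non-zero $x\in\fg_\alpha$, the map $\ad x:\fg_{3\alpha}\lra\fg_{4\alpha}$ is injective, and so bijective by the choice of $d$. But its determinant is a homogeneous polynomial of degree $d$ in $x$, which has a non-trivial zero because $d\ge2$. This is a contradiction.

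(2) By (1), we have $\dim_k\fg'=1+|R|\le p$. The algebra $\fg'$ is centerless, since the line $\ft/C(\fg)$ acts by non-zero weights on all root spaces.

Two commuting elements lie in an abelian $p$-subalgebra $\fa\supseteq C(\fg)$. Write $\fa=\fs\oplus\fn$, where $\fs\supseteq C(\fg)$ is a torus and $\fn$ is $p$-nilpotent. If $\fs\ne C(\fg)$, then $\fs$ is a maximal torus. Hence $\fa=\fs$ and $\dim_k\fa/C(\fg)=1$.

If $\fs=C(\fg)$, let $u\in\fn$. As $\dim_k\fg'\le p$, the nilpotent map $\ad u$ satisfies $(\ad u)^p=0$ on $\fg'$. Since $\fg'$ is centerless, we obtain $u^{[p]}\in C(\fg)\cap\fn=(0)$. So $\fn$ is elementary abelian, and $\dim_k\fa/C(\fg)=\dim_k\fn\le1$.

(3) Suppose that $n:=\dim_k\fg'\ge4$. Fix $\alpha\in R$, and let $S\subseteq\fg'$ be the three-dimensional image of $\ft\oplus\fg_\alpha\oplus\fg_{-\alpha}$. Consider the projective variety
\[ X:=\{P\in\Gr_2(\fg') \ ; \ P\cap S\ne(0)\}.\]
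A plane in $X$ that is not contained in $S$ is given by a line $\ell\subseteq S$ and a line of $\fg'/\ell$ outside $S/\ell$. Hence $\dim X\ge 2+(n-2)=n$. The Pl\"ucker embedding places $X$ in $\PP(S\wedge\fg')$.

The bracket of $\fg$ induces a linear map $\bigwedge^2\fg'\lra\fg$, which sends $S\wedge\fg'$ into
\[ [\fg_\alpha,\fg_{-\alpha}]\oplus\bigoplus_{\gamma\in R}\fg_\gamma.\]
By (1), this space has dimension $n$. Since any $n$ linear forms have a common zero on a projective variety of dimension $\ge n$ (cf.\ \cite[(I.7.2)]{Ha}), the bracket vanishes on some $P\in X$. This contradicts (2). Hence $n=3$ and $|R|=2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\ft$ be a self-centralizing torus. It is maximal and contains $C(\fg)$.

Suppose that $\rkp(\fg)=1$. Then $\fg\ne\ft$, so there is a root $\alpha$. If it is the only one, then $\fg_\alpha$ is abelian, and hence one-dimensional by Lemma \ref{roots}(2). Thus $C(\fg)=\ker\alpha$ and $\fg/C(\fg)\cong\fb$. Otherwise, Proposition \ref{two} and Lemma \ref{count} yield
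\[ \fg=\ft\oplus kx\oplus ky, \qquad C(\fg)=\ker\alpha,\]
with root vectors $x,y$ for $\alpha,-\alpha$. By Lemma \ref{roots}(2) we have $[x,y]\ne0$, so $[\fg,\fg]$ is not abelian. The quotient $\fg/C(\fg)$ is $\fb^{-1}$ if $[x,y]\in\ker\alpha$, and $\fsl(2)$ if not. All three quotients are centerless, so these isomorphisms respect the $p$-maps.

Conversely, let $\fg$ be as in the theorem. Then $\fg\ne\ft$, and Lemma \ref{roots}(1) gives $\rkp(\fg)\ge1$. A two-dimensional elementary abelian subalgebra $\fe$ would meet $C(\fg)\subseteq\ft$ trivially, and so would embed into $\fg/C(\fg)$. The algebras $\fsl(2)$ and $\fb$ have no abelian subalgebra of dimension $2$, and the only one in $\fb^{-1}$ is its derived algebra. In the latter case $[\fg,\fg]\subseteq\fe+C(\fg)$ would be abelian, which is excluded.
\end{proof}

The first part of the next result is the Corollary of the Introduction. The second part is all that Theorem B requires from the preceding sections.

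\begin{Corollary}\label{Lie}
Let $p\ge3$ and $\rkp(\fg)\le1$.
\begin{enumerate}
\item Every torus of $\fg$ has at most two roots.
\item If $\fg$ is not solvable, then $C(\fg)$ is a torus. If in addition $C(\fg)=(0)$, then $\fg\cong\fsl(2)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) We may assume that the torus is maximal. Use Proposition \ref{two} if $p=3$, and Lemma \ref{count}(3) if $p\ge5$.

(2) By Lemma \ref{tori}(3), a maximal torus has at least two roots. Apply Proposition \ref{two} and Theorem A.
\end{proof}

\section{Finite group schemes of $p$-rank $1$}\label{S:G}
\subsection{Notation and standard facts}
Let $\cG=\cG^0\rtimes\cG_{\rm red}$ be a finite group scheme with coordinate ring $k[\cG]$ and group algebra $k\cG=k[\cG]^\ast$. Its \textit{order} is $\dim_kk\cG$. We write $\cG_1$ for the first Frobenius kernel, $\GG_{a(r)}$ and $\GG_{m(r)}$ for the $r$-th Frobenius kernels of $\GG_a$ and $\GG_m$, and $\cW_n$ for the group of Witt vectors of length $n$.

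A commutative group is \textit{elementary abelian} if it is generated by subgroups of the types $\GG_{a(r)}$ and $\ZZ/(p)$. The \textit{$p$-rank} $\rkp(\cG)$ is the largest $r$ such that $\cG$ has an elementary abelian subgroup of order $p^r$. In particular, a group of $p$-rank $\le1$ contains none of
\[ \GG_{a(1)}\times\GG_{a(1)}, \qquad \GG_{a(2)}, \qquad \GG_{a(1)}\times\ZZ/(p).\]
A commutative infinitesimal unipotent group is \textit{V-uniserial} if its Verschiebung has cokernel $\GG_{a(1)}$. A \textit{binary polyhedral group scheme} is a finite linearly reductive subgroup of $\SL(2)$. For $\cH\subseteq\SL(2)$, the image of $\cH$ in $\PSL(2)=\SL(2)/\{\pm1\}$ is denoted $\PP(\cH)$.

We shall use the following general facts.
\begin{enumerate}
\item[(G1)] Subgroups of $\cG_1$ correspond to $p$-subalgebras of $\Lie(\cG)$, and those that are normal in $\cG$ correspond to $\cG$-stable ones. Diagonalizable groups correspond to tori, and the groups $\GG_{a(1)}^r$ to elementary abelian algebras \cite[(II,\S7)]{DG}. The Frobenius homomorphism $F$ embeds $\cG/\cG_1$ into $\cG^{(p)}$, the base change of $\cG$ along an automorphism of $k$.
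\item[(G2)] An infinitesimal group without a subgroup $\GG_{a(1)}$ is diagonalizable. A finite group scheme $\cG$ is linearly reductive if and only if $\cG^0$ is diagonalizable and $p\nmid|\cG(k)|$ \cite[(IV,\S3,(3.6),(3.7))]{DG}.
\item[(G3)] If $\cU$ is a unipotent normal subgroup of $\cG$ and $\cG/\cU$ is diagonalizable, then $\cG\cong\cU\rtimes(\cG/\cU)$ \cite[(XVII,5.1.1)]{SGA}.
\item[(G4)] A commutative infinitesimal group is a product $\cD\times\cU$ of a diagonalizable and a unipotent group \cite[(IV,\S3,(1.1))]{DG}. If such a product is normal in $\cG$, then so is $\cD$. Indeed, over any commutative $k$-algebra, a representation of $\cD$ that has a finite filtration with trivial factors is trivial, so every homomorphism from $\cD$ to $\cU$ is trivial.
\end{enumerate}
We also recall that unipotent groups are nilpotent, and that the centralizer and the derived subgroup of a normal subgroup are normal.

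\subsection{Unipotent groups}
The next result can be deduced from \cite{SFB} and \cite{FV}. Our proof is modelled on the classical argument for $p$-groups with a unique subgroup of order $p$.

\begin{Proposition}\label{unip}
Let $\cU$ be an infinitesimal unipotent group that contains neither $\GG_{a(1)}^2$ nor $\GG_{a(2)}$. Then $k\cU\cong k[X]/(X^{p^n})$ for some $n\ge0$. In particular, $\cU$ is commutative, and it is V-uniserial if $\cU\ne e_k$.
\end{Proposition}

\begin{proof}
Let $J$ be the augmentation ideal of the local algebra $k\cU$. We call $\cU$ \textit{monogenic} if $k\cU$ is generated by one element, that is, if $\dim_kJ/J^2\le1$. This property passes to quotients, and it fails for $\GG_{a(1)}^2$ and $\GG_{a(2)}$, whose group algebras are isomorphic to $k[X,Y]/(X^p,Y^p)$.

Conversely, if $\cU$ is not monogenic, then it has one of these two groups as a quotient. Indeed, $(J/J^2)^\ast=\Hom(\cU,\GG_a)$ is the space of primitive elements of $k[\cU]$, on which the $p$-th power map acts nilpotently. If this space has dimension $\ge2$, it contains either an element $\varphi$ with $\varphi^p\ne0=\varphi^{p^2}$, or independent elements $\varphi,\psi$ with $\varphi^p=\psi^p=0$. These define a surjection onto $\GG_{a(2)}$ or $\GG_{a(1)}^2$, respectively.

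Suppose that $\cU$ is a non-monogenic group of least order satisfying the hypothesis. The surjection just found has a non-trivial kernel, which contains a central subgroup $\cN\cong\GG_{a(1)}$ of $\cU$. Then $\cU/\cN$ is not monogenic, so by minimality it contains $\GG_{a(1)}^2$ or $\GG_{a(2)}$. The preimage of this subgroup is not monogenic, and so equals $\cU$. Two cases remain.

\smallskip
\textit{Case 1: $\cU/\cN\cong\GG_{a(2)}$.} As $\cN$ is central and $\cU$ contains no $\GG_{a(1)}^2$, the group $\cN$ is the only subgroup of order $p$ in $\cU$. Since $\cU/\cN$ has height $2$, the image $F(\cU)\subseteq\cU^{(p)}$ is not contained in $\cN^{(p)}$. It therefore has order $\ge p^2$. Being a quotient of $\cU/\cN$, it is isomorphic to $\GG_{a(2)}$. So $\cU^{(p)}$, and hence $\cU$, contains $\GG_{a(2)}$, a contradiction.

\smallskip
\textit{Case 2: $\cU/\cN\cong\GG_{a(1)}^2$.} Let $z$ span $\Lie(\cN)$. Then $z$ is central in $k\cU$, and $z\notin zJ$ because $J$ is nilpotent. The projection $\pi:k\cU\lra k(\cU/\cN)$ has kernel $zk\cU=kz\oplus zJ$. For $w\in J$ we have $\pi(w)^p=0$, so that
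\[ w^p\equiv f(w)z \pmod{zJ}\]
for a homogeneous polynomial function $f:J\lra k$ of degree $p$. Since $(w+zc)^p-w^p\in zJ$ for all $c\in k\cU$, the value $f(w)$ depends only on $\pi(w)$. As $\Lie(\cU/\cN)$ is two-dimensional, it contains an element $v\ne0$ such that $w^p\in zJ$ whenever $\pi(w)=v$.

Let $\cH\subseteq\cU$ be the preimage of the subgroup of $\cU/\cN$ with Lie algebra $kv$. It has order $p^2$, so it is monogenic by minimality. Choose $w\in k\cH$ with $\pi(w)=v$. Since $v$ generates $\pi(k\cH)\cong k[X]/(X^p)$, the element $w$ generates $k\cH\cong k[X]/(X^{p^2})$, and the kernel of $\pi|_{k\cH}$ is $w^pk\cH$. Thus $z\in w^pk\cH\subseteq zJ$, a contradiction.

\smallskip
Hence $\cU$ is monogenic and $k\cU\cong k[X]/(X^{p^n})$. The Verschiebung of $\cU$ is dual to the Frobenius homomorphism of the Cartier dual $\Spec(k\cU)$. For $n\ge1$, its cokernel therefore has group algebra $k[X]/(X^p)$, and so is isomorphic to $\GG_{a(1)}$.
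\end{proof}

\subsection{Groups with a solvable Lie algebra}
We now adapt the standard proof that the Fitting subgroup of a finite solvable group contains its centralizer. The outcome parallels the description of representation-finite infinitesimal groups in \cite[(2.7)]{FV}. We write $\mu_m\subseteq\GG_m$ for the group scheme of $m$-th roots of unity.

\begin{Proposition}\label{solv}
Suppose that $\rkp(\cG)\le1$ and $\cG_{\rm lr}=e_k$, and that $\Lie(\cG)$ is non-zero and solvable. Then $\cG\cong\cU\rtimes\mu_m$ for a V-uniserial group $\cU$ and some $m\ge1$. If $p\mid m$, then $\cU$ has height $1$.
\end{Proposition}

\begin{proof}
An infinitesimal group with a solvable Lie algebra is solvable. For height $1$ this follows by induction, because the last non-zero term of the derived series generates an abelian $p$-ideal. The general case follows by induction on the order, since the quotient by the first Frobenius kernel embeds into the Frobenius twist. Thus $\cG^0$ is solvable.

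Let $\cU$ be maximal among the infinitesimal unipotent normal subgroups of $\cG$. By Proposition \ref{unip}, it is commutative.

\smallskip
\textit{Step 1: The centralizer $\cC$ of $\cU$ in $\cG^0$ equals $\cU$.} Otherwise, let $\cA/\cU$ be the last non-trivial term of the derived series of $\cC/\cU$. It is commutative and normal in $\cG/\cU$, and it is not unipotent, by the choice of $\cU$. By (G4), its diagonalizable factor $\cB/\cU$ is non-trivial and normal in $\cG/\cU$. As $\cB$ centralizes $\cU$, (G3) gives $\cB=\cU\times\cD$ with $\cD\ne e_k$ diagonalizable. By (G4), $\cD$ is normal in $\cG$, contrary to $\cG_{\rm lr}=e_k$.

In particular $\cU\ne e_k$, so $\cU$ is V-uniserial.

\smallskip
\textit{Step 2: $p\nmid|\cG(k)|$.} As $\Lie(\cU)$ is abelian and of $p$-rank $1$, its nullcone is a line. An element of order $p$ in $\cG(k)$ would act trivially on this line, and so would give a subgroup $\GG_{a(1)}\times\ZZ/(p)$ of $\cG$.

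\smallskip
\textit{Step 3: $\cG/\cU$ embeds into $\GG_m$.} Let $J$ be the augmentation ideal of $k\cU$. Conjugation on the line $J/J^2$ defines a character $\chi:\cG\lra\GG_m$, whose kernel $\cK$ contains $\cU$. The group $\cK$ acts trivially on each $J^i/J^{i+1}$, so its image in $\GL(k\cU)$ is unipotent. By Step 1, the image of $\cK^0$ is $\cK^0/\cU$. Hence $\cK^0$ is unipotent, and $\cK^0=\cU$ by maximality. By Step 2, the image of $\cK_{\rm red}$ is trivial, so that $\cK=\cU\times\cK_{\rm red}$.

As $\cU$ is killed by a power of $p$, the factor $\cK_{\rm red}$ is the subfunctor of elements of $\cK$ killed by $|\cK(k)|$. It is therefore normal in $\cG$, and so trivial, being linearly reductive. Thus $\chi$ identifies $\cG/\cU$ with some $\mu_m$, and (G3) gives $\cG\cong\cU\rtimes\mu_m$.

\smallskip
\textit{Step 4: If $p\mid m$, then $\cU$ has height $1$.} The subgroup $\mu_p\subseteq\mu_m$ acts non-trivially on $J/J^2$. So $k\cU$ has a generator $x\in J$ that is a weight vector for $\mu_p$ of non-zero weight. Since $F:\cG\lra\cG^{(p)}$ is trivial on $\mu_p$, the induced map $k\cG\lra k\cG^{(p)}$ is $\mu_p$-equivariant for the trivial action on its target. It thus annihilates $x$, which means that $F$ is trivial on $\cU$.
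\end{proof}

\subsection{Groups with Lie algebra $\fsl(2)$}
The embedding into $\PSL(2)$ and the pull-back along the Frobenius map are taken from the proof of \cite[(5.2)]{CF}. We apply them to $\cG$ itself rather than to $\cG^0$, which makes representation type unnecessary.

\begin{Proposition}\label{sl2}
Suppose that $\rkp(\cG)\le1$, $\cG_{\rm lr}=e_k$ and $\Lie(\cG)\cong\fsl(2)$. Then $\cG\cong\PP(\SL(2)_1\tilde{\cG})$ for a binary polyhedral group scheme $\tilde{\cG}$.
\end{Proposition}

\begin{proof}
Since $p$ is odd, $\fsl(2)$ is centerless and has automorphism scheme $\PSL(2)$. The kernel of the adjoint representation $\cG\lra\PSL(2)$ has Lie algebra $(0)$, so it is reduced. It centralizes $\cG_1\supseteq\GG_{a(1)}$, and hence has no element of order $p$. So it is linearly reductive, and therefore trivial.

Let $\hat{\cG}\subseteq\SL(2)$ be the preimage of $\cG\subseteq\PSL(2)$. Then $\cG=\PP(\hat{\cG})$, and the unipotent subgroups of $\hat{\cG}$ embed into $\cG$. As $\Lie(\hat{\cG})=\fsl(2)$, the group $\hat{\cG}$ contains the kernel $\SL(2)_1$ of the Frobenius endomorphism $F$ of $\SL(2)$. Thus
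\[ \hat{\cG}=F^{-1}(\cH), \quad\text{where } \cH:=F(\hat{\cG}).\]
Since $F$ is bijective on $\SL(2)(k)$, conjugating $\hat{\cG}$ allows us to replace $\cH$ by any conjugate.

Suppose that $\cH$ has a subgroup $\cE$ isomorphic to $\GG_{a(1)}$ or $\ZZ/(p)$. Then $\cE$ fixes a non-zero vector of $k^2$, so we may assume that it lies in the group $U\cong\GG_a$ of upper unitriangular matrices. The subgroup $U\cap F^{-1}(\cE)$ of $\hat{\cG}$ is then isomorphic to $\GG_{a(2)}$ or $\GG_{a(1)}\times\ZZ/(p)$, which is impossible. Hence $\cH^0$ is diagonalizable by (G2), and $|\hat{\cG}(k)|=|\cH(k)|$ is prime to $p$.

If $\cH^0=e_k$, then $\hat{\cG}^0=\SL(2)_1$, and we take $\tilde{\cG}:=\hat{\cG}_{\rm red}$.

Otherwise, we may assume that $\cH^0$ lies in the diagonal torus $T$, so that $\cH_1=T_1$. This group has two distinct weights on $k^2$, and $\cH(k)$ permutes the two weight spaces. Hence $\cH$ lies in the group $N\subseteq\SL(2)$ of monomial matrices. As $F:N\lra N$ is a quotient map, the subgroup $\tilde{\cG}:=N\cap F^{-1}(\cH)$ maps onto $\cH$, whence $\hat{\cG}=\SL(2)_1\tilde{\cG}$. Finally, $\tilde{\cG}^0\subseteq T$ and $p\nmid|\tilde{\cG}(k)|$, so $\tilde{\cG}$ is linearly reductive by (G2).
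\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem B]
Put $\fg:=\Lie(\cG)$, so that $\rkp(\fg)\le1$ by (G1). If $\fg=(0)$, then $\cG$ is reduced, $\cG_{\rm lr}$ corresponds to $O_{p'}(\cG(k))$, and (a) holds.

If $\fg$ is not solvable, then $C(\fg)$ is a torus by Corollary \ref{Lie}(2). It is $\cG$-stable, so it defines a diagonalizable normal subgroup of $\cG$, and therefore vanishes. The same corollary now gives $\fg\cong\fsl(2)$, and Proposition \ref{sl2} yields (b).

If $\fg\ne(0)$ is solvable, then $\cG\cong\cU\rtimes\mu_m$ as in Proposition \ref{solv}. Write $m=p^rm'$ with $p\nmid m'$. Then $\cG^0\cong\cU\rtimes\GG_{m(r)}$, and $\cG(k)$ is cyclic of order $m'$. If $\cU$ has height $\ge2$, then $r=0$ and (c) holds.

If $\cU$ has height $1$, then $k\cU$ is the restricted enveloping algebra of the abelian $p$-nilpotent Lie algebra $\fu:=\Lie(\cU)$. The space $\fu/\fu^{[p]}\cong J/J^2$ is one-dimensional, so $\fu$ has a basis $y,y^{[p]},\ldots,y^{[p]^{n-1}}$ with $y^{[p]^n}=0$. This is the restricted Lie algebra of $\cW_n$. Hence $\cU\cong(\cW_n)_1$, and (d) holds.
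\end{proof}

\end{document}
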